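\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\grad}{\operatorname{grad}}

\begin{document}
\begin{frontmatter}

\title{Maximum norm stability of the $L2$-$1_\sigma$ schemes for the time fractional diffusion equation with variable coefficients on arbitrary time meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alikhanov's $L2$-$1_\sigma$ scheme for the time fractional diffusion equation is shown to be unconditionally stable in the maximum norm and in every mesh $L_p$ norm, in any space dimension and on every time mesh. The initial data and the right-hand side are measured in the same norm as the solution. There is no logarithmic factor and no condition on the time steps, their ratios or their relation to the space step. The diffusion coefficient $k(x,t)$ is assumed to be Lipschitz in $x$ and of bounded variation in $t$, and an example shows that continuity in $t$ is not sufficient. In one dimension the same estimate is proved for a compact scheme with general $k(x,t)$ and $q(x,t)$. Maximum norm error estimates of the second order in time and of the second or fourth order in space follow, for smooth and for weakly singular solutions.
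\end{abstract}

\end{frontmatter}

\section{Introduction}

Equations with a fractional time derivative describe diffusion in media with memory. Their solutions are usually singular at the initial time and may vary on very different time scales, so they are computed with variable steps. It is therefore useful to know whether a scheme remains stable however the steps are chosen.

In the cube $\Omega=(0,l)^d$ consider the problem
\begin{gather}
\partial_{0t}^{\alpha}u=\dv\big(k(x,t)\grad u\big)-q(x,t)u+f(x,t),\quad x\in\Omega,\ 0<t\le T,\label{pde}\\
u|_{\partial\Omega}=0,\qquad u(x,0)=u_0(x),\label{bc}
\end{gather}
with the Caputo derivative
$$
\partial_{0t}^{\alpha}u=\int_0^t\omega(t-s)\,\partial_su\,ds,\qquad \omega(t)=\frac{t^{-\alpha}}{\Gamma(1-\alpha)},\qquad 0<\alpha<1 .
$$
We assume that
\begin{gather}
0<c_1\le k\le c_2,\qquad 0\le q\le c_2,\qquad |k(x,t)-k(x',t)|\le c_3|x-x'|,\label{coef}\\
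\sum_i\sup_x|k(x,t_{i+1})-k(x,t_i)|\le c_3\quad\text{for all } 0\le t_1<t_2<\ldots\le T.\label{bv}
\end{gather}

Alikhanov \cite{Al} introduced the $L2$-$1_\sigma$ formula on the uniform mesh. For $d=1$ he proved stability and convergence in the mesh $L_2$ norm for a scheme of order $\mathcal O(\tau^2+h^2)$ and, when $k=k(t)$ and $q=q(t)$, for a compact scheme of order $\mathcal O(\tau^2+h^4)$. The compact scheme in \cite{AH} has the same restriction on the coefficients.

Graded meshes were studied by Chen and Stynes \cite{CS} and by Kopteva and Meng \cite{KM}. On general meshes, Liao, McLean and Zhang \cite{LMZ1,LMZ2} proved $L_2$ stability and convergence under the condition $\tau_n/\tau_{n-1}\ge4/7$. Under the same condition Lyu and Vong \cite{LV} obtained $H^1$ estimates for coefficients depending on $x$ and $t$. Quan and Wu \cite{QW} lowered the bound to $0.475329$ for the Laplacian.

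Liao, Zhu and Sun \cite{LZS} reached a bound between $0.3865$ and $0.4037$, depending on $\alpha$, for the Allen--Cahn equation. Their result includes a maximum norm bound. It rests on a discrete maximum principle and also requires $\tau_n^\alpha\le Ch^2$.

For parabolic equations of integer order, stability in Banach spaces with arbitrary steps is known for one-step methods that damp infinite frequencies \cite{Bak,Pal}. Operators of bounded variation in time were treated in \cite{GP}. These results use the factorization of the solution operator into single steps, which is not available for a scheme with memory.

In this paper we prove that the $L2$-$1_\sigma$ scheme satisfies
$$
\|y^n\|_p\le C\Big(\|y^0\|_p+\max_{1\le j\le n}t_j^{\mu}\|\varphi^j\|_p\Big),\qquad 1\le p\le\infty,\quad 0\le\mu<\alpha,
$$
on every time mesh and for every $h$ (Theorem 3). Here $\varphi$ is the right-hand side. The case $p=2$, $\mu=0$ extends the estimate of \cite[Theorem 3]{Al}, with a different constant. The case $p=\infty$ is unconditional maximum norm stability. Condition \eqref{bv} is not needed in \cite{Al}, but on arbitrary meshes it cannot be replaced by continuity (Theorem 5). We also remove the restriction $k=k(t)$, $q=q(t)$ from the compact scheme (Theorem 6).

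Energy inequalities are not used. The initial data are controlled through a positivity property of the formula that holds on all meshes (Lemma 2). The right-hand side and the dependence of $k$ on $x$ are controlled through a resolvent estimate (Theorem 2). Throughout, $C$ and $c$ denote positive constants independent of the meshes.

\section{The $L2$-$1_\sigma$ formula on an arbitrary mesh}

In this section the formula is recalled and several of its properties are proved without any assumption on the step ratios.

\subsection{The formula}

Let $0=t_0<t_1<\ldots<t_M=T$, $I_n=[t_{n-1},t_n]$, $\tau_n=t_n-t_{n-1}$ and $\tau=\max\tau_n$. Put
$$
\theta=\frac\alpha2,\qquad \sigma=1-\theta,\qquad s_n=t_{n-1}+\sigma\tau_n,\qquad K=-\omega',
$$
$$
\nabla u^n=u^n-u^{n-1},\qquad S_nu=\sigma u^n+\theta u^{n-1}.
$$
On $I_n$ we use the local variable $\xi=(s-t_{n-1})/\tau_n$. For a mesh function $u$, let $U$ be linear on $I_M$, and on $I_n$, $n<M$, let it be the quadratic interpolant at $t_{n-1},t_n,t_{n+1}$. Thus on $I_n$
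\begin{equation}\label{U}
U=(1-\chi_n)u^{n-1}+\chi_nu^n-b_n\,\xi(1-\xi)\nabla u^{n+1},
\end{equation}
where
$$
\chi_n=\xi+\frac{\tau_n\,\xi(1-\xi)}{\tau_n+\tau_{n+1}}\in[\xi,1],\qquad b_n=\frac{\tau_n^2}{\tau_{n+1}(\tau_n+\tau_{n+1})}.
$$
The $L2$-$1_\sigma$ formula \cite{Al,LMZ2} is
$$
D_nu=\int_0^{s_n}\omega(s_n-s)U'(s)\,ds=\sum_{j=1}^ng_{nj}\nabla u^j .
$$
Indeed, the choice of $\sigma$ gives
\begin{equation}\label{orth}
\int_{t_{n-1}}^{s_n}\omega(s_n-s)(1-2\xi)\,ds=0,
\end{equation}
so in $D_nu$ one may replace $U$ on $I_n$ by any polynomial of degree at most two with the same end values. Set $b_0B_0=0$ and
$$
a_n=\frac{\sigma}{1-\alpha}\,\omega(\sigma\tau_n),\qquad B_n(t)=\int_{I_n}K(t-s)\,\xi(1-\xi)\,ds\quad(t\ge t_n).
$$
Integration by parts gives $g_{nn}=a_n+b_{n-1}B_{n-1}(s_n)$ and, for $j<n$,
\begin{equation}\label{g}
g_{nj}=\omega(s_n-t_{j-1})+\int_{I_j}K(s_n-s)(1-\chi_j)\,ds+b_{j-1}B_{j-1}(s_n).
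\end{equation}
If $u^0=0$, it also gives
\begin{equation}\label{hist}
D_nu=a_n\nabla u^n+\omega(\sigma\tau_n)u^{n-1}-\int_0^{t_{n-1}}K(s_n-s)U(s)\,ds .
\end{equation}

The coefficients $g_{nj}$ need not be monotone in $j$, which the method of \cite{Al} requires. They are, however, monotone in $n$. Below the diagonal this was observed in \cite{QW}.

\medskip
\textbf{Lemma 1.} On every mesh, $g_{jj}\ge g_{j+1,j}\ge g_{j+2,j}\ge\ldots>0$.

\textbf{Proof.} All terms in \eqref{g} decrease with $n$. It remains to compare $a_j$ with the sum of the first two terms for $n=j+1$, which equals $\int_{I_j}\omega(s_{j+1}-s)\chi_j'\,ds$. Let $r=\tau_{j+1}/\tau_j$. Multiplied by $\Gamma(1-\alpha)\tau_j^\alpha$, this integral becomes
$$
\int_0^1\frac{(2x+r)\,dx}{(1+r)(x+\sigma r)^\alpha}\le\frac{2}{1+r}\int_0^1\Big(x+\frac r2\Big)^{1-\alpha}dx=\frac{(1+r/2)^{2\sigma}-(r/2)^{2\sigma}}{\sigma(1+r)}\le\frac1\sigma .
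$$
In the last step we used $a^\sigma-b^\sigma\le(a-b)^\sigma$. Since $\sigma^2\ge1-\alpha$, we have $1/\sigma\le\sigma^{1-\alpha}/(1-\alpha)=\Gamma(1-\alpha)\tau_j^\alpha a_j$. \hfill$\square$

\subsection{Basic properties of the formula}

Fix $N\le M$ and numbers $\pi_n\ge0$, $\kappa>0$. Define $W_j$ backwards from $W_{N+1}=1$ by
\begin{equation}\label{W}
(g_{jj}+\pi_j+\kappa)W_j=(PW)_j+\pi_jW_{j+1},
\end{equation}
where
$$
(PW)_j=\sum_{n=j+1}^N(g_{n-1,j}-g_{nj})W_n+g_{Nj}W_{N+1}.
$$
This adjoint sequence plays a part similar to that of the complementary kernels in \cite{LMZ1}. By Lemma 1 the weights in $(PW)_j$ are nonnegative and their sum is $g_{jj}$. Hence $0\le W_j\le1$. Summation by parts turns \eqref{W} into
\begin{equation}\label{W2}
\sum_{n=j}^Ng_{nj}\nabla W_{n+1}=(\pi_j+\kappa)W_j-\pi_jW_{j+1}.
\end{equation}

Let $\mathcal K_n$ be the class of functions $F(t)=\int_{-\infty}^{t_n}K(t-s)w(s)\,ds$, $t>t_n$, where $w\ge0$ is bounded and $w/(\xi(1-\xi))$ is nonincreasing on $I_n$. The case $w=0$ on $I_n$ is included. Then
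\begin{equation}\label{ratio}
F\in\mathcal K_n\quad\Longrightarrow\quad F/B_n\ \text{is nondecreasing on }(t_n,\infty).
\end{equation}
This is the usual composition rule for totally positive kernels \cite{Kar}. Indeed, let $w_0=\xi(1-\xi)1_{I_n}$ and $t<t'$. Then $F(t')B_n(t)-F(t)B_n(t')$ is the integral over $s<s'$ of
$$
\big[K(t'-s)K(t-s')-K(t-s)K(t'-s')\big]\big[w(s)w_0(s')-w(s')w_0(s)\big],
$$
and both factors are nonnegative.

The sequence $W$ need not be monotone. The next lemma shows that it is monotone on average.

\medskip
\textbf{Lemma 2.} If $1\le m<N$ and $F\in\mathcal K_m$, then $\sum_{n=m+1}^NF(s_n)\nabla W_{n+1}\ge0$.

\textbf{Proof.} Let $u^n=0$ for $n\le m$, and let
$$
D_nu+\pi_n\nabla u^n+\kappa u^n=F(s_n),\qquad m<n\le N.
$$
Multiply by $\nabla W_{n+1}$ and sum over $n$. By \eqref{W2}, the sum in the lemma equals $\kappa u^N$. So it is enough to prove that $u^N\ge0$.

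Put $J_n(t)=F(t)+\int_0^{t_n}K(t-s)U(s)\,ds$. By \eqref{hist},
\begin{equation}\label{step}
(a_{n+1}+\pi_{n+1})\nabla u^{n+1}+\omega(\sigma\tau_{n+1})u^n+\kappa u^{n+1}=J_n(s_{n+1}).
\end{equation}
By \eqref{U},
$$
J_n=Z_n+u^n\int_{I_n}K(\cdot-s)\chi_n\,ds,\qquad Z_n=Y_n-b_n\nabla u^{n+1}B_n,
$$
where $Y_m=F$ and $Y_{n+1}=J_n+u^n\int_{I_{n+1}}K(\cdot-s)(1-\chi_{n+1})\,ds$.

We show by induction that $u^n\ge0$ and, while $n<N$, that $Y_n/B_n$ is nonnegative and nondecreasing on $[s_{n+1},\infty)$. For $n=m$ this follows from \eqref{ratio}. Suppose that it holds for some $n<N$. Then $Z_n/B_n$ is nondecreasing on $[s_{n+1},\infty)$.

If $\nabla u^{n+1}\le0$, then $Z_n\ge0$ there, so $J_n(s_{n+1})\ge0$. Since $a_{n+1}\ge\omega(\sigma\tau_{n+1})$, equation \eqref{step} gives $u^{n+1}\ge0$.

If $\nabla u^{n+1}>0$, then $u^{n+1}>0$, and \eqref{step} gives
$$
J_n(s_{n+1})\ge\omega(\sigma\tau_{n+1})u^n\ge u^n\int_{I_n}K(s_{n+1}-s)\chi_n\,ds .
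$$
Hence $Z_n(s_{n+1})\ge0$, and again $Z_n\ge0$ on $[s_{n+1},\infty)$.

In both cases $Z_n/B_{n+1}=(Z_n/B_n)(B_n/B_{n+1})$ is nonnegative and nondecreasing on $[s_{n+2},\infty)$, by \eqref{ratio}. Moreover, $Y_{n+1}-Z_n\in\mathcal K_{n+1}$, because $(1-\chi_{n+1})/(\xi(1-\xi))=1/\xi-\mathrm{const}$ decreases. This completes the induction. \hfill$\square$

\medskip
Introduce the decreasing convex function
$$
\beta(r)=(2-\alpha)(1-\alpha)\int_0^1\frac{x(1-x)}{(r+x)^{1+\alpha}}\,dx,\qquad \beta(0)=1 .
$$
Let $W(t)=W_n$ on $(s_{n-1},s_n]$, with $s_0=0$, and $W(t)=1$ for $t>s_N$.

\medskip
\textbf{Corollary 1.} For $1\le m\le N$, $\delta\ge\tau_m$ and $p(t)=\beta((t-t_m)/\delta)$,
\begin{equation}\label{avg}
g_{mm}W_{m+1}\le(PW)_m,\qquad W_{m+1}\le\int_{t_m}^\infty W(t)\,|p'(t)|\,dt .
\end{equation}

Indeed, the differences between the right and left sides are $\sum_{n>m}g_{nm}\nabla W_{n+1}$ and $\sum_{n>m}p(s_n)\nabla W_{n+1}$. By \eqref{g}, $g_{nm}=F(s_n)$ with $F\in\mathcal K_m$. Also $p\in\mathcal K_m$, with $w$ a multiple of $(t_m-s)(\delta-t_m+s)_+$. So Lemma 2 applies to both sums.

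\medskip
\textbf{Lemma 3.} There is $\varepsilon\in(0,(1-\alpha)/4]$ such that the numbers
$$
\zeta=\frac{\alpha}{1-2\varepsilon},\qquad \gamma=\frac{1-\alpha}{2-\alpha}\,\ln\frac1{1-\zeta}
$$
satisfy $\zeta<1$ and $\gamma<\alpha/2$. For all $r>0$,
\begin{equation}\label{beta}
\beta(r)\le\frac1r,\qquad 1-\zeta\beta(r)\ge\Big(\frac r{1+r}\Big)^{\gamma}.
\end{equation}

\textbf{Proof.} Let $a=1-\alpha$. At $\varepsilon=0$ the inequality $\gamma<\alpha/2$ reads $\ln(1/a)<\sinh\ln(1/a)$. It therefore holds for small $\varepsilon$. Next, $(r+x)^{-\alpha}\le x^{-\alpha}$ gives
$$
\beta(r)\le a(1+a)\max_{[0,1]}x^a(1-x)\,\ln\Big(1+\frac1r\Big)=\frac{a^{1+a}}{(1+a)^a}\ln\Big(1+\frac1r\Big)\le\frac a{1+a}\ln\Big(1+\frac1r\Big).
$$
Here we used $a^a(1+a)^{1-a}\le a^2+(1-a)(1+a)=1$. Finally, $-\ln(1-\zeta\beta)\le-\beta\ln(1-\zeta)$ by convexity. \hfill$\square$

\medskip
The numbers $\varepsilon$, $\zeta$, $\gamma$ depend only on $\alpha$ and are fixed from now on. The next lemma improves the trivial bound $R$ for a sum of $R$ separated values of $W$.

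\medskip
\textbf{Lemma 4.} Let $\pi_n\equiv\pi$ with $\theta+\sigma\pi/(\pi+\kappa)=\zeta$, and let $t_N\le RH$, $R\ge1$. Let $\mathcal M\subset\{1,\ldots,N\}$ have at most $R$ elements, and let every interval $(t-H,t]$ contain at most two points $t_m$ with $m\in\mathcal M$. If $(\pi+\kappa)H^\alpha$ exceeds a number depending only on $\alpha$ and $R$, then
$$
\sum_{m\in\mathcal M}W_{m+1}\le CR^\gamma,\qquad C=C(\alpha).
$$

\textbf{Proof.} \emph{Step 1: a recursive inequality.} Put $e_j=W_j-\pi W_{j+1}/(\pi+\kappa)$. By \eqref{W} and the first inequality in \eqref{avg}, $0\le e_j\le1$. The formula is exact for linear functions, so $\sum_jg_{nj}\tau_j=s_n^{1-\alpha}/\Gamma(2-\alpha)$. Hence \eqref{W2} and summation by parts give
\begin{equation}\label{e}
(\pi+\kappa)\sum_{j=1}^N\tau_je_j=\sum_{n=1}^N\frac{s_n^{1-\alpha}\nabla W_{n+1}}{\Gamma(2-\alpha)}\le\frac{(RH)^{1-\alpha}}{\Gamma(2-\alpha)} .
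\end{equation}
Let
$$
\delta_m=\max(\tau_m,H/R),\quad p_m(t)=\beta\Big(\frac{t-t_m}{\delta_m}\Big),\quad p_{mn}=p_m(t_{n-1})-p_m(t_n)\ \ (n>m).
$$
We have $W(t)=e_n+\pi W_{n+1}/(\pi+\kappa)$ on $(t_{n-1},s_n]$ and $W(t)=W_{n+1}$ on $(s_n,t_n]$. Since $|p_m'|$ decreases, its integral over the latter interval is at most $\theta p_{mn}$. For the same reason, the terms $e_n$ contribute at most $1-\beta(RH^{-1}\sum\tau_je_j)$ to the integral in \eqref{avg}. By \eqref{e} this is at most $1/R$ when $(\pi+\kappa)H^\alpha$ is large. Thus
\begin{equation}\label{rec}
W_{m+1}\le\zeta\sum_{n=m+1}^Np_{mn}W_{n+1}+p_m(t_N)+\frac1R,\qquad 1\le m\le N .
\end{equation}

\emph{Step 2: transposition.} Define
\begin{equation}\label{Z}
Z_n=1_{\mathcal M}(n)+\zeta\sum_{m<n}Z_mp_{mn},\qquad F_n=\sum_{m\le n}Z_mp_m(t_n).
\end{equation}
Since $\sum_np_{mn}\le1$, we have $\sum Z_n\le R/(1-\zeta)$. Multiplying \eqref{rec} by $Z_m$ and summing, we get $\sum_{m\in\mathcal M}W_{m+1}\le F_N+1/(1-\zeta)$.

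\emph{Step 3: the bound for $F_N$.} Let $F_j=\max_{n\le N}F_n$. For $0\le n\le j$ put
$$
d_n=F_j-\sum_{m\le n}Z_mp_m(t_j)\ge0,\qquad r_n=t_j-t_n .
$$
The maximality of $F_j$ gives
\begin{equation}\label{max}
\sum_{m\le n}Z_m\big(p_m(t_n)-p_m(t_j)\big)\le d_n .
\end{equation}
Let $i$ be the last index with $r_i\ge H$, or $i=0$ if there is none. Summing \eqref{Z} over $i<n\le j$ and using \eqref{max}, we find
$$
\sum_{i<n\le j}Z_n\le2+\zeta d_i+\zeta\sum_{i<n\le j}Z_n\big(1-p_n(t_j)\big).
$$
Hence $d_i=\sum_{i<n\le j}Z_np_n(t_j)\le2+\zeta d_i$, that is, $d_i\le2/(1-\zeta)$. Since $d_0=F_j$, this finishes the proof if $i=0$.

Otherwise let $1\le n\le i$. We have $d_n=d_{n-1}-Z_np_n(t_j)$, and $Z_n\le1+\zeta d_{n-1}$ by \eqref{max}. If $\delta_n=\tau_n$, then \eqref{beta} gives
$$
d_n+\zeta^{-1}\ge\big(1-\zeta p_n(t_j)\big)(d_{n-1}+\zeta^{-1})\ge(r_n/r_{n-1})^\gamma(d_{n-1}+\zeta^{-1}).
$$
If $\delta_n=H/R$, then $p_n(t_j)\le\beta(R)\le1/R$. In both cases
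$$
(d_{n-1}+\zeta^{-1})r_{n-1}^{-\gamma}\le(d_n+\zeta^{-1})r_n^{-\gamma}+Z_nR^{-1}H^{-\gamma}.
$$
Summation over $1\le n\le i$ yields $F_j\le C(r_0/H)^\gamma\le CR^\gamma$. \hfill$\square$

\medskip
The last property concerns the formula with its memory cut off at a distance $L>0$. For $0\le\mu\le\alpha$ put
$$
\omega_L(t)=\max(\omega(t),\omega(L)),\qquad w_L(t)=(1+t/L)^{-\mu}.
$$

\textbf{Lemma 5.} On a mesh $t_*=t_0<\ldots<t_p$ with $t_*\ge0$ and all steps at most $L/2$, define
$$
D_n^Lu=\omega_L(s_n-t_*)u^0+\int_{t_*}^{s_n}\omega_L(s_n-s)U'(s)\,ds .
$$
Let $u$ take values in a Banach space, $u^0=0$ and $\|D^L_nu\|\le(L/s_n)^\mu$ for all $n$. Then $\|U(t)\|\le CL^\alpha w_L(t)$ on $[t_*,t_p]$.

\textbf{Proof.} First let $u$ be arbitrary, and put $f_n=D^L_nu$. For fixed $n<p$ write $U=u^{n-1}+z_1\xi+z_2\xi^2$ on $I_n$, and let
$$
J(t)=\int_{t_*}^{t_{n-1}}K_L(t-s)U(s)\,ds,\qquad K_L=K1_{(0,L)} .
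$$
By \eqref{orth}, the same polynomial may be used on $I_{n+1}$ in equation $n+1$. Therefore equations $n$ and $n+1$ state that
$$
\frac{\xi^{1-\alpha}(z_1+z_2\xi/\sigma)}{\Gamma(2-\alpha)\tau_n^\alpha}+\omega(\xi\tau_n)u^{n-1}=f+J
$$
at $\xi=\sigma$ and at $\xi=\xi_*=1+\sigma\tau_{n+1}/\tau_n$. Solving for $z_1$ and $z_2$, we obtain on $I_n$
\begin{equation}\label{coll}
U=e_0u^{n-1}+e_1\big(f_n+J(s_n)\big)-e_2\big(f_{n+1}+J(s_{n+1})\big),
\end{equation}
where, with $e=\sigma(1-\xi)/(\xi_*-\sigma)\in[0,\sigma/\theta]$,
$$
e_0=1-\frac{(1-\alpha)\xi}{\sigma}-\frac{(1-\alpha)\xi(1-\xi)}{\xi_*}\ge(1-\xi)^2,
$$
$$
e_1=\Gamma(2-\alpha)\tau_n^\alpha\,\xi\,\sigma^{\alpha-1}(1+e),\qquad e_2=\Gamma(2-\alpha)\tau_n^\alpha\,\xi\,\xi_*^{\alpha-1}e .
$$
At $\xi=1$ only equation $n$ is involved, so \eqref{coll} then holds for $n=p$ too.

We have $0\le e_2\le e_1$ and $e_1+e_2\le(4/\alpha)(e_1-e_2)$. As $K_L$ is nonincreasing, the past values of $U$ enter \eqref{coll} with nonnegative weights. Induction on $n$ now gives a comparison principle: if $\ell$ is a positive linear function, $D_n^L\ell$ is nonincreasing in $n$, $u^0=0$ and $\|f_n\|\le D^L_n\ell$, then $\|U\|\le(4/\alpha)\ell$. To conclude this at a point $\bar t$, the hypotheses are needed only up to the time $\bar t+L$.

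Fix $\bar t$ and take $\ell(t)=C_0w_L(\bar t)+1-t/(\bar t+L)$ with $C_0\ge1$. Then $\ell\ge cw_L$ on $[0,\bar t+L]$ and $\ell(\bar t)\le(C_0+1)w_L(\bar t)$. With $\tilde\omega=\omega_L-\omega(L)$, we have $D^L_n\ell=F(s_n)$, where
$$
F(t)=\omega(L)\ell(t)+\tilde\omega(t-t_*)\ell(t_*)-\frac1{\bar t+L}\int_0^{t-t_*}\tilde\omega(s)\,ds
$$
is decreasing. The subtracted term is at most $C\omega(L)w_L(\bar t)$. So for large $C_0=C_0(\alpha)$ we get $F(t)\ge\frac12\omega_L(t)\ell(t)\ge cL^{-\alpha}(L/t)^\mu$ on $(t_*,\bar t+L]$. Comparison with $CL^\alpha\ell$ proves the lemma. \hfill$\square$

\section{A family of model schemes. Stability}

In this section we study the schemes that arise when the Laplacian is replaced by a spectral parameter. Estimates are obtained first for the initial data and then for the right-hand side.

\subsection{The family of schemes}

In a complex Banach space consider
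\begin{equation}\label{model}
D_nu+\lambda_nS_nu=f_n,\qquad 1\le n\le M,
\end{equation}
where the $\lambda_n$ are commuting bounded operators. We assume that, for some positive numbers $\rho$, $\rho_n$, $c_0$,
\begin{equation}\label{H}
\|\lambda_n-\rho_nI\|\le\varepsilon\rho_n,\qquad \rho\le\rho_n\le c_0\rho,\qquad \sum_{n\ge2}\|\nabla\lambda_n\|\le c_0\rho .
\end{equation}
The constants below may depend on $c_0$, but not on $\rho$. We put $\lambda_0=0$. Sequences $f$ are extended by zero, and $\Var f=\sum_{n\in\mathbb Z}\|\nabla f_n\|$.

Call the numbers $\pi_n$, $\kappa$ \emph{admissible} if
$$
\theta\|\lambda_n\|\le\pi_n,\qquad \|(a+\sigma\lambda_n)^{-1}\|\le(a+\pi_n+\kappa)^{-1}\quad\text{for all } a>0 .
$$
For example, $\pi_n=\theta(1+\varepsilon)\rho_n$ and $\kappa=(1-\alpha-\varepsilon)\rho$ are admissible. Write $W^N_j$ for the corresponding solution of \eqref{W}. Define operators $E_j$ by
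\begin{equation}\label{E}
E_{N+1}=I,\qquad (g_{jj}+\sigma\lambda_j)E_j=(PE)_j-\theta\lambda_jE_{j+1}.
\end{equation}
Backward induction gives $\|E_j\|\le W_j^N$.

\medskip
\textbf{Lemma 6.} The solution of \eqref{model} satisfies
\begin{equation}\label{repr}
\lambda_Nu^N=f_N+\sum_{j=1}^NE_j\big((\nabla\lambda_j)u^{j-1}-\nabla f_j\big).
\end{equation}
If $u^0=0$, then for any admissible $\pi_n$, $\kappa$,
\begin{equation}\label{var}
\rho\|u^N\|+\sum_{j=1}^Ng_{Nj}\|\nabla u^j\|\le C\max_{n\le N}\Big(\|f_n\|+\sum_{j=1}^nW_j^n\|\nabla f_j\|\Big)\le C\Var f .
\end{equation}

\textbf{Proof.} Put $e_n=\nabla f_n-(\nabla\lambda_n)u^{n-1}$. Subtracting consecutive equations gives
$$
(g_{nn}+\sigma\lambda_n)\nabla u^n=\sum_{j<n}(g_{n-1,j}-g_{nj})\nabla u^j-\theta\lambda_{n-1}\nabla u^{n-1}+e_n .
$$
Apply $E_n$ and sum over $n\le N$. By \eqref{E} the result is $D_Nu-\theta\lambda_N\nabla u^N=\sum E_ne_n$, which is \eqref{repr}.

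If instead we take norms, use admissibility, multiply by $W_n^N$ and sum, then \eqref{W} gives $\sum_jg_{Nj}\|\nabla u^j\|\le\sum_nW_n^N\|e_n\|$. The discrete Gronwall inequality, applied to \eqref{repr}, bounds $\rho\|u^N\|$ as claimed. The bound for the sum then follows from \eqref{H}. \hfill$\square$

\subsection{Stability with respect to the initial data}

Let $\psi_0=\varepsilon/3$, and let $k_n$ be commuting operators such that, for some numbers $\bar k_n$,
\begin{equation}\label{kn}
\|k_n-\bar k_nI\|\le\frac\varepsilon3\bar k_n,\qquad c_1\le\bar k_n\le c_2,\qquad\sum_{n\ge2}\|\nabla k_n\|\le c_3 .
\end{equation}
For $|\arg z|\le\psi_0$ the operators $\lambda_n=zk_n$ satisfy \eqref{H} with $\rho_n=|z|\bar k_n$ and $\rho=c_1|z|$. For $f=0$, write the solution as $u^N=r_N(z)u^0$.

\medskip
\textbf{Theorem 1.} On every mesh, for all $N$ and all $|\psi|\le\psi_0$,
\begin{equation}\label{bvz}
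\sup_{\varrho>0}\|r_N(\varrho e^{i\psi})\|+\int_0^\infty\|r_N'(\varrho e^{i\psi})\|\,d\varrho\le C .
\end{equation}

\textbf{Proof.} Let $z=\varrho e^{i\psi}$. Take $\pi_j=\varrho p_j$ and $\kappa=\varrho\kappa_0$, where $p_j=\theta(1+\varepsilon)\bar k_j$ and $\kappa_0=(1-\alpha-\varepsilon)c_1$. Put $G_j=g_{jj}+\varrho(p_j+\kappa_0)$ and $X_j=-dW_j/d\varrho$. Differentiation of \eqref{W} gives
$$
G_jX_j=(PX)_j+\pi_jX_{j+1}+\big[(p_j+\kappa_0)W_j-p_jW_{j+1}\big].
$$
By \eqref{W} and Corollary 1, the bracket equals
$$
\frac{(p_j+\kappa_0)(PW)_j-p_jg_{jj}W_{j+1}}{G_j}\ge\kappa_0\frac{(PW)_j}{G_j}.
$$
Differentiation of \eqref{E} in $z$ gives
$$
(g_{jj}+\sigma\lambda_j)E_j'=(PE')_j-\theta\lambda_jE_{j+1}'-k_j(\sigma E_j+\theta E_{j+1}).
$$
By \eqref{E} and Corollary 1,
$$
\|\sigma E_j+\theta E_{j+1}\|=\big\|(g_{jj}+\sigma\lambda_j)^{-1}\big(\sigma(PE)_j+\theta g_{jj}E_{j+1}\big)\big\|\le\frac{(PW)_j}{G_j}.
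$$
Comparing the two recursions, we obtain $\|E_j'\|\le(2c_2/\kappa_0)X_j$. Also $\int_0^\infty X_j\,d\varrho\le1$, because $0\le W_j\le1$. So \eqref{bvz} holds for every $E_j$ in place of $r_N$.

The left side of \eqref{bvz} is a submultiplicative norm. By \eqref{repr}, $r_N=k_N^{-1}\sum_{j\le N}E_j(\nabla k_j)r_{j-1}$ with $k_0=0$ and $r_0=I$. The discrete Gronwall inequality in this norm completes the proof. \hfill$\square$

\subsection{Stability with respect to the right-hand side}

Fix $\mu\in(\gamma,\alpha)$ and let $u^0=0$. Our aim is to replace the variation of $f$ in \eqref{var} by a weighted maximum. We first localize the variation. For $L>0$ and $i\ge0$ put
$$
\mathcal N_i(L)=\{n:\ iL\le t_{n-1}<(i+1)L\},\qquad [f]_L=\sup_i\,(i+1)^\mu\Var\big(f1_{\mathcal N_i(L)}\big).
$$
Let $\Theta(L)$ be the supremum of $\max_n\|u^n\|$ over all $f$ with $[f]_L\le1$.

\medskip
\textbf{Lemma 7.} If $\rho L^\alpha\ge c$, then $\Theta(L)\le C/\rho$, where $C=C(\alpha,\mu,c_0,c)$.

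\textbf{Proof.} Let $R\ge2$ be an integer. We show that if $\rho H^\alpha$ exceeds a number depending on $\alpha$ and $R$, then
\begin{equation}\label{scale}
\Theta(H)\le CR/\rho+CR^{\gamma-\mu}\Theta(RH),
\end{equation}
with $C$ independent of $R$. This is sufficient. Indeed, fix $R$ with $CR^{\gamma-\mu}\le1/2$. By \eqref{var}, $\Theta(L)\le C/\rho$ for $L>T$. Iterating \eqref{scale} proves the lemma when $\rho L^\alpha$ is large. The evident inequality $\Theta(H)\le R\,\Theta(RH)$ covers the remaining values.

Let $[f]_H\le1$, $L=RH$ and $\rho H^\alpha\ge R$. The part of $f$ on $\mathcal N_0(L)$ has variation at most $R$. By \eqref{var} it contributes at most $CR/\rho$.

Now fix $i\ge1$ and put $A=(iR)^{-\mu}$. The variation of $f$ on each of the $R$ sets $\mathcal N_{i'}(H)\subset\mathcal N_i(L)$ is at most $A$. Remove the first and last indices from $\mathcal N_i(L)$. Split the rest into at most $1+c_0/\varepsilon$ groups $\{m+1,\ldots,p\}$, each with $\sum_{n=m+2}^p\|\nabla\lambda_n\|\le\varepsilon\rho$. For every group, $[t_{m-1},t_p]\subset[iL,(i+1)L)$. On the removed indices and on the groups with $t_p-t_m<H$, the variation of $f$ is at most $CA$. These parts of $f$ are left unchanged.

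Consider a group with $t_p-t_m\ge H$. Let $v^n=0$ for $n\le m$, let $v$ satisfy \eqref{model} for $m<n\le p$, and let $v^n=v^p$ for $n>p$. This is a scheme of the form \eqref{model} on the mesh $t_{m-1}<\ldots<t_p$, with $f_m=0$. The value of $\lambda_m$ is irrelevant and may be taken equal to $\lambda_{m+1}$. On this mesh the constant values
$$
\pi=\theta(1+2\varepsilon)\rho_{m+1},\qquad \kappa=(1-\alpha-2\varepsilon)\rho_{m+1}
$$
are admissible, and $\theta+\sigma\pi/(\pi+\kappa)=\zeta$. For given $n$, choose in each nonempty set $\mathcal N_{i'}(H)\cap(m,n]$ an index $j$ maximizing $W_j^n$. Apply Lemma 4 to the set of these $j-1$. Then \eqref{var} gives
\begin{equation}\label{grp}
\rho\max_n\|v^n\|+\sum_jg_{pj}\|\nabla v^j\|\le CAR^\gamma .
\end{equation}

To make the support finite, put $\bar v^n=v^n-\ell^nv^p$, where $\ell^n=(t_n-t_m)/(t_p-t_m)$ for $m\le n\le p$, $\ell^n=0$ for $n<m$, and $\ell^n=1$ for $n>p$. Then $\bar v^n=0$ unless $m<n<p$. We estimate the residual
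$$
e_n=f_n1_{(m,p]}(n)-D_n\bar v-\lambda_nS_n\bar v .
$$
It vanishes for $n\le m$. For $m<n\le p$ it equals $(D_n\ell+\lambda_nS_n\ell)v^p$, and
$$
(t_p-t_m)D_n\ell=\frac{(s_n-t_m)^{1-\alpha}}{\Gamma(2-\alpha)}+\tau_{m+1}b_mB_m(s_n).
$$
Both terms are monotone in $n$ and at most $CL^{1-\alpha}$, since $\tau_{m+1}b_m\le\tau_m$ and $B_m\le C\tau_m^{-\alpha}$. Also $L^{1-\alpha}/H\le\rho$. Hence \eqref{grp} holds for $\bar v$, and the variation of $e$ on the group is at most $CAR^\gamma$. For $n>p$ we have $e_n=-\sum_{j\le p}g_{nj}\nabla\bar v^j$. So Lemma 1 gives $\Var e\le CAR^\gamma$.

The interpolant $\bar V$ of $\bar v$ is supported in $[t_{m-1},t_p]$. For $m\le j<p$ we have $g_{p,j+1}\ge b_jB_j(s_p)\ge b_j\tau_jK(L)/6$. Therefore \eqref{U} and \eqref{grp} give $\int\|\bar V\|\,ds\le CL^{1+\alpha}AR^\gamma$. By \eqref{hist}, $e_n=\int K(s_n-s)\bar V(s)\,ds$ for $n>p$. Together with the bound for $\Var e$, this yields
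$$
\Var\big(e1_{\mathcal N_{j}(L)}\big)\le CAR^\gamma(1+j-i)^{-1-\alpha},\qquad j\ge i .
$$

Subtract from $u$ the functions $\bar v$ of all groups. Their supports are disjoint, so their sum is bounded by $CR/\rho$. Since $\sum_{i=1}^ji^{-\mu}(1+j-i)^{-1-\alpha}\le Cj^{-\mu}$, the residuals and the unchanged parts of $f$ add up to a sequence with $[\,\cdot\,]_L\le CR^{\gamma-\mu}$. This proves \eqref{scale}. \hfill$\square$

\medskip
\textbf{Theorem 2.} Let \eqref{H} hold, $\gamma<\mu<\alpha$ and $u^0=0$. On every mesh the solution of \eqref{model} satisfies
\begin{equation}\label{res}
\|u^N\|\le C\rho^{\mu/\alpha-1}\max_{n\le N}s_n^\mu\|f_n\|,\qquad C=C(\alpha,\mu,c_0).
\end{equation}

\textbf{Proof.} Let $L>0$ and $\|f_n\|\le(L/s_n)^\mu$. We construct a decomposition $f_n=D_nv+\lambda_nS_nv+f_n'+f_n''$ with $v^0=0$ and
\begin{equation}\label{dec}
\|v^n\|\le CL^\alpha,\qquad[f']_L\le C(1+\rho L^\alpha),\qquad\|f_n''\|\le C_*\rho L^\alpha(L/s_n)^\mu .
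\end{equation}
Given this, choose $L$ so that $C_*\rho L^\alpha=1/2$. Let $\Theta_0<\infty$ be the supremum of $\max_n\|u^n\|$ over all such $f$. Then $\Theta_0\le CL^\alpha+C\Theta(L)+\Theta_0/2$. Lemma 7 gives $\Theta_0\le C/\rho$, which is \eqref{res}.

Call a step \emph{long} if it exceeds $L/2$, and \emph{short} otherwise. Call an index $n$ \emph{regular} if $\tau_{n-1}$ and $\tau_n$ are short, with $\tau_0=0$. Put $v^n=0$ for all other $n$. For a maximal run $m+1,\ldots,p$ of regular indices, let $t_*=t_{m-1}$, or $t_*=0$ if $m=0$. If $m>0$, then $I_{m-1}$ is long and $v^{m-1}=v^m=0$. Define $v$ on the run by $D^L_nv=f_n$, on the mesh starting at $t_*$. For the global interpolant $V$ of $v$, Lemma 5 gives
\begin{equation}\label{V}
\|V\|\le CL^\alpha w_L(t_{j-1})\times\begin{cases}1&\text{on a short step } I_j,\\ 1-\xi&\text{on a long step } I_j.\end{cases}
\end{equation}
On the last step of a run we have used \eqref{U} and $b_p\le1$. On a long step we have used $V=(1-\chi_j)v^{j-1}$.

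Put $f_n''=-\lambda_nS_nv$ for regular $n$ and $f_n''=0$ otherwise. This determines $f'$, and only its bound in \eqref{dec} remains to be proved. On a run, integration by parts gives
\begin{equation}\label{tail}
f_n'=\int_0^{\max(t_*,\,s_n-L)}K(s_n-s)V(s)\,ds .
\end{equation}
For irregular $n$ we have $s_n>L/4$. By \eqref{hist}, $f_n'$ is then the same integral taken over $(0,t_{n-1})$, plus terms bounded by $C(1+\rho L^\alpha)w_L(t_{n-1})$.

Fix $i$ and let $t=(i+1)L$. The set $\mathcal N_i(L)$ consists of a bounded number of irregular indices and pieces of runs. For fixed $s$, the kernel in \eqref{tail}, with its cutoff, is first zero and then decreasing along a run. Its variation is therefore at most twice its maximum.

If $s$ lies in a short step $I_j$ and contributes to one of these integrals, then $s_n-s\ge L/4$. Hence $s_n-s\ge c(L+t-t_{j-1})$ for $n\in\mathcal N_i(L)$. If $I_j$ is long, then
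$$
s_n-s\ge(1-\xi)(s_n-t_{j-1})\ge c(1-\xi)(L+t-t_{j-1}).
$$
Use \eqref{V} and the integrability of $(1-\xi)^{-\alpha}$. The variation of the integrals on $\mathcal N_i(L)$ is then at most
$$
CL^\alpha\sum_{t_j\le t}\frac{\tau_j\,w_L(t_{j-1})}{(L+t-t_{j-1})^{1+\alpha}}\le Cw_L(t)+C(L/t)^\alpha\le C(i+1)^{-\mu},
$$
where the sum was split according to whether $t_{j-1}\ge t/2$. This proves \eqref{dec}. \hfill$\square$

\medskip
Since $\gamma<\alpha/2$, the factor in \eqref{res} can be made to decay faster than $\rho^{-1/2}$. This is what allows $k$ to depend on $x$ in the next section.

\section{A second order difference scheme}

In this section the stability and convergence of the second order scheme are proved. An example then shows the role of condition \eqref{bv}.

\subsection{The difference scheme}

Take a uniform mesh of step $h$ in $\overline\Omega$, and consider mesh functions vanishing on $\partial\Omega$. Let $\|y\|_p=(h^d\sum|y(x)|^p)^{1/p}$, and let $\|y\|_\infty$ be the maximum norm. Denote backward and forward difference quotients by $y_{\bar x_i}$ and $y_{x_i}$. Put $\grad_hy=(y_{\bar x_i})_i$, $\dv_hv=\sum_i(v_i)_{x_i}$ and $\Delta_h=\dv_h\grad_h$. Let $k_n$ and $q_n$ be the operators of multiplication by $k(\cdot,s_n)$ and $q(\cdot,s_n)$. The scheme is
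\begin{equation}\label{sch}
D_ny+A_nS_ny=\varphi^n,\quad 1\le n\le M,\qquad y^0=u_0,
\end{equation}
$$
A_ny=-\sum_{i=1}^d\big(a^{(i)}y_{\bar x_i}\big)_{x_i}+q_ny,\qquad a^{(i)}(x)=k(x-h\mathbf e_i/2,s_n),\qquad\varphi^n=f(\cdot,s_n).
$$
For $d=1$ and equal time steps it is the scheme of \cite[Section 4]{Al}.

For $\eta\ge1$ let $A_0=\eta-\Delta_h$ and $G(z)=(z-A_0)^{-1}$. The following estimates are standard. We include the proof because it is used again in Section 5.

\medskip
\textbf{Lemma 8.} If $\arg z=\pm\psi_0$ or $z\le0$, then in all $L_p$ norms, uniformly in $h$ and $\eta$,
$$
\|G(z)\|\le\frac C{\eta+|z|},\qquad\|\grad_hG(z)\|+\|G(z)\dv_h\|\le\frac C{(\eta+|z|)^{1/2}} .
$$

\textbf{Proof.} On $h\mathbb Z$ the symbol of $e^{t\Delta_h}$ is $\exp(-th^{-2}m(\vartheta))$, where $m=4\sin^2(\vartheta/2)$. We use only that $m$ is smooth and periodic, with $m\ge c\vartheta^2$ and $|m'|\le C|\vartheta|$ on $[-\pi,\pi]$. Recall the Carlson--Beurling inequality (see, e.g., \cite{BTW})
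$$
\|v\|_{\ell_1}^2\le C\|\hat v\|_{L_2}\big(\|\hat v\|_{L_2}+\|\hat v'\|_{L_2}\big).
$$
Apply it to the symbol and to its product with $(1-e^{i\vartheta})/h$. This gives $\|e^{t\Delta_h}\|\le C$ and $\|\grad_he^{t\Delta_h}\|\le C|t|^{-1/2}$ for $|\arg t|\le(\pi-\psi_0)/2$. Tensor products and odd periodic extension carry these bounds over to the cube.

Now use $G(z)=-\int e^{t(z-\eta)}e^{t\Delta_h}dt$, integrating along $\arg t=\pm(\pi-\psi_0)/2$, or along $t>0$ if $z\le0$. The bound for $G\dv_h$ follows by transposition. \hfill$\square$

\subsection{Stability and convergence}

\textbf{Theorem 3.} Let \eqref{coef} and \eqref{bv} hold, and let $0\le\mu<\alpha$. For every time mesh, every $h$, every $1\le p\le\infty$ and arbitrary data $y^0$, $\varphi$, the solution of \eqref{sch} satisfies
\begin{equation}\label{main}
\|y^N\|_p\le C\Big(\|y^0\|_p+\max_{1\le n\le N}s_n^\mu\|\varphi^n\|_p\Big),\qquad1\le N\le M .
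\end{equation}
The constant depends only on $\alpha,\mu,d,l,T,c_1,c_2,c_3$.

\textbf{Proof.} Increasing $\mu$ strengthens the assertion, so let $\mu>\gamma$. We omit the index $p$ and put $Y_n=\max_{j\le n}\|y^j\|$. Let $\mathcal D$ denote the bracket in \eqref{main}. We first prove \eqref{main} for the shifted scheme
\begin{equation}\label{shift}
D_ny+(A_n+\eta k_n)S_ny=\varphi^n
\end{equation}
with a sufficiently large fixed $\eta$.

\emph{Step 1: reduction to the model schemes.} By \eqref{coef}, the operator $\mathcal B_n$ given by $(\mathcal B_ny)_i=a^{(i)}y_{\bar x_i}-(k_ny)_{\bar x_i}$ is bounded uniformly in $h$, and
\begin{equation}\label{split}
A_n+\eta k_n=A_0k_n-\dv_h\mathcal B_n+q_n .
\end{equation}
By the difference product rule, the commutator $[\Delta_h,k_n]$ has the form $\dv_h\mathcal B'+\mathcal B''\grad_h$ with uniformly bounded $\mathcal B'$, $\mathcal B''$. Also $[G,k_n]=G[A_0,k_n]G$. Hence Lemma 8 shows that
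$$
Q_n(z)=z[G(z),k_n]+G(z)(q_n-\dv_h\mathcal B_n)
$$
satisfies $\|Q_n(z)\|\le C(\eta+|z|)^{-1/2}$ for $\arg z=\pm\psi_0$. Apply $G(z)$ to \eqref{shift} and use $GA_0=zG-I$. For $u^n=G(z)y^n$ we obtain
\begin{equation}\label{red}
D_nu+zk_nS_nu=G(z)\varphi^n-Q_n(z)S_ny+k_nS_ny .
\end{equation}

Split $\Omega$ into a fixed number of cubes of diameter at most $\varepsilon c_1/(3c_3)$. The left side of \eqref{red} acts pointwise in $x$. On each cube the operators $k_n$ satisfy \eqref{kn}, with $\bar k_n$ the value at the centre. So Theorems 1 and 2 hold on each cube, and hence on the whole mesh.

Let $\mathcal R_N(z)$ be the map from $f$ to $u^N$ in \eqref{model}, for $\lambda_n=zk_n$ and $u^0=0$. Both $r_N$ and $\mathcal R_N$ are analytic for $\operatorname{Re}z\ge0$. Integrate $u^N$ over the positively oriented boundary $\Gamma$ of the sector $|\arg z|\le\psi_0$, $|z|\le R$, where $R\ge2\|A_0\|$. The last term in \eqref{red} contributes zero by Cauchy's theorem. Therefore
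\begin{equation}\label{dun}
2\pi i\,y^N=\int_\Gamma r_N(z)G(z)y^0\,dz+\int_\Gamma\mathcal R_N(z)\big(G(z)\varphi-Q(z)Sy\big)\,dz .
\end{equation}

\emph{Step 2: the first integral.} Bounds of the form \eqref{bvz} are known to give a bounded functional calculus \cite{BGT}. As $r=r_N$ is operator valued, we argue directly. Put
$$
\tilde r(z)=r(\infty)-\int_0^\infty r'(\varrho)\frac{\varrho}{\varrho+z}\,d\varrho .
$$
Then
$$
\frac1{2\pi i}\int_\Gamma\tilde r(z)G(z)\,dz=r(\infty)-\int_0^\infty r'(\varrho)\,\varrho(\varrho+A_0)^{-1}d\varrho ,
$$
which is bounded by Theorem 1 and Lemma 8. Moreover,
$$
r(z)-\tilde r(z)=r(z)-r(|z|)+\int_0^\infty r'(\varrho)\Big(\frac\varrho{\varrho+z}-1_{\varrho>|z|}\Big)d\varrho .
$$
The last bracket has modulus at most $\min(\varrho/|z|,|z|/\varrho)$. Write $r(z)-r(|z|)$ as an integral of $r'$ along a circular arc. Theorem 1 and Fubini's theorem then give $\int_\Gamma\|r-\tilde r\|\,|dz|/|z|\le C$. Since $\|G(z)\|\le C/|z|$ on $\Gamma$, the first integral in \eqref{dun} is bounded by $C\|y^0\|$.

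\emph{Step 3: the second integral.} Fix $\mu_1\in(\gamma,\alpha/2)$. Apply Theorem 2 with the exponent $\mu$ to $G\varphi$ and with the exponent $\mu_1$ to $QSy$. For fixed $h$ and $\eta$, both $G$ and $Q_n$ are $\mathcal O(1/|z|)$ at infinity. So the contribution of the arc vanishes as $R\to\infty$. The two rays contribute at most
$$
C\mathcal D\int_0^\infty\frac{\varrho^{\mu/\alpha-1}}{\eta+\varrho}\,d\varrho+CY_N\int_0^\infty\frac{\varrho^{\mu_1/\alpha-1}}{(\eta+\varrho)^{1/2}}\,d\varrho\le C\mathcal D+C\eta^{\mu_1/\alpha-1/2}Y_N,
$$
with $C$ independent of $\eta$. The same bounds hold at every level $n\le N$. Fix $\eta$ so that the coefficient of $Y_N$ is at most $1/2$. This proves \eqref{main} for \eqref{shift}.

\emph{Step 4: removal of the shift.} A solution of \eqref{sch} solves \eqref{shift} with the right-hand side $\varphi^j+\eta k_jS_jy$. Let $1\le m<n\le N$, and split the added term into its parts with $j\le m$ and $j>m$. The response to the second part solves the shifted scheme on the mesh starting at $t_{m-1}$. Hence
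$$
Y_n\le C(\mathcal D+Y_m)+C(t_n-t_{m-1})^\mu Y_n .
$$
So there is a fixed $T_0>0$ such that
\begin{equation}\label{short}
Y_n\le C(\mathcal D+Y_m)\qquad\text{if } t_n-t_{m-1}\le T_0 .
\end{equation}

A single step of any length is treated as follows. Omit the term $\sigma\eta k_ny^n$ from the right-hand side at level $n$, and call the resulting value $\tilde y^n$. By the estimate for \eqref{shift}, $\|\tilde y^n\|\le C(\mathcal D+Y_{n-1})$. Comparing the two equations at level $n$ gives
$$
y^n=\tilde y^n+\sigma\eta\,(g_{nn}+\sigma A_n)^{-1}k_n\tilde y^n .
$$
The matrix $A_n$ is symmetric and diagonally dominant with positive diagonal. Therefore
\begin{equation}\label{inv}
\|(g_{nn}+\sigma A_n)^{-1}\|\le g_{nn}^{-1}\le CT^\alpha ,
\end{equation}
and $Y_n\le C(\mathcal D+Y_{n-1})$.

Start from any $m\ge1$, use \eqref{short} as far as it applies, and then make two single steps. This leads either to $N$ or to an index $m'$ with $t_{m'-1}>t_{m-1}+T_0$. At most $1+T/T_0$ repetitions prove \eqref{main}. \hfill$\square$

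\medskip
\textbf{Theorem 4.} Let \eqref{coef} and \eqref{bv} hold. Let $k(\cdot,t)$ and the solution $u(\cdot,t)$ of \eqref{pde}--\eqref{bc} be bounded in $\mathcal C^3(\overline\Omega)$ and $\mathcal C^4(\overline\Omega)$, respectively, uniformly in $t$. The following estimates hold on every mesh.

(a) If $u\in\mathcal C^3([0,T];\mathcal C^2(\overline\Omega))$, then $\|y^n-u(\cdot,t_n)\|_\infty\le C(\tau^2+h^2)$.

(b) If $u\in\mathcal C([0,T];\mathcal C^2(\overline\Omega))$ and $\|\partial_t^ju\|_{\mathcal C^2}\le Ct^{\nu-j}$ for $j=1,2,3$ and some $0<\nu\le1$, then for every $\delta\in(0,\alpha)$
$$
\|y^n-u(\cdot,t_n)\|_\infty\le C_\delta\Big(\max_{j\le M}\tau_j^2\,t_j^{\nu-2-\delta}+h^2\Big).
$$

\textbf{Proof.} Up to sign, the truncation error is
$$
\psi^n=\big(D_nu-\partial_{0t}^\alpha u(s_n)\big)+A_n\big(S_nu-u(s_n)\big)+\mathcal O(h^2).
$$
The second term is bounded by $C\|S_nu-u(s_n)\|_{\mathcal C^2}$. The first equals
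\begin{equation}\label{trunc}
\int_0^{t_{n-1}}K(s_n-s)(u-U)\,ds+\int_{t_{n-1}}^{s_n}\omega(s_n-s)(\Pi-u)'\,ds ,
\end{equation}
where, by \eqref{orth}, $\Pi$ is any quadratic that agrees with $u$ at $t_{n-1}$ and $t_n$. On $I_j$, $j<n$, we have in terms of divided differences
\begin{equation}\label{dd}
u-U=(s-t_{j-1})(s-t_j)\big(u[t_{j-1},t_j,s]-u[t_{j-1},t_j,t_{j+1}]\big),
\end{equation}
and $t_{j+1}-s\le2(s_n-s)$.

(a) Formula \eqref{dd} gives $|u-U|\le C\tau^2(s_n-s)$. Choosing $\Pi'(t_n)=u'(t_n)$ gives $|(\Pi-u)'|\le C\tau^2$. Thus $\psi^n=\mathcal O(\tau^2+h^2)$, and Theorem 3 applies with $\mu=0$.

(b) Put $\epsilon_j=\tau_j^2t_j^{\nu-2}$. We claim that on $I_j$, $j<n$,
$$
|u-U|\le C\epsilon_j\min\big(1,(s_n-s)/t_j\big).
$$
If $t_{j-1}\ge t_j/2$, this follows from \eqref{dd}. Otherwise $\epsilon_j\ge t_j^\nu/4$. The differences $u[s,t_j]$, $u[t_{j-1},t_j]$ and $u[t_j,t_{j+1}]$ are all $\mathcal O(t_j^{\nu-1})$. So both $u(s)$ and $U(s)$ differ from $u(t_j)$ by $\mathcal O(t_j^{\nu-1}(t_j-s))$, which proves the claim.

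The same two cases for $j=n$, with $\Pi$ chosen as in (a) or linear, bound the last integral in \eqref{trunc} by $C\epsilon_nt_n^{-\alpha}$. They also give $\|S_nu-u(s_n)\|_{\mathcal C^2}\le C\epsilon_n$. Since
$$
\int_0^{s_n}K(s_n-s)\min\big(1,(s_n-s)/s\big)\,ds=Cs_n^{-\alpha},
$$
we obtain $\|\psi^n\|_\infty\le C(s_n^{-\alpha}\max_{j\le n}\epsilon_j+h^2)$. Now apply Theorem 3 with $\mu=\alpha-\delta$. \hfill$\square$

\medskip
For the graded mesh $t_n=T(n/M)^r$ with $r>2/\nu$, part (b) with small $\delta$ gives the error $\mathcal O(M^{-2}+h^2)$. This bound remains valid after any number of nodes is inserted at arbitrary positions, because refinement does not increase $\max_j(\tau_j/t_j)^2t_j^{\nu-\delta}$.

\subsection{An example of instability}

On the uniform mesh, the estimate in \cite{Al} needs no regularity of $k$ in time. This feature does not extend to arbitrary meshes, even in the $L_2$ norm.

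\medskip
\textbf{Theorem 5.} Let $0<\alpha<1$, $d=1$ and $q=f=0$. There is a continuous function $k=k(t)$, $1\le k\le2$, with the following property. For every $C$ there are a time mesh, a step $h$, initial data $y^0$ and an index $n$ such that the solution of \eqref{sch} satisfies $\|y^n\|_p>C\|y^0\|_p$ for all $p$.

\textbf{Proof.} We shall choose lengths $L_j\le2^{-j-1}T$. Put $T_j=L_1+\ldots+L_j$ and $T_j^*=T_j-\theta L_j$. Let $k(T_j^*)=1$ and $k(T_j)=1+1/j$. Let $k$ be linear between these points and equal to $1$ elsewhere. Then $k$ is continuous.

Fix $J$, and take the mesh with nodes $0$, $T$ and $T_j$, $T_j+\epsilon$ for $1\le j\le J$. Let $y^0$ be an eigenfunction of $-\Delta_h$ with eigenvalue $\lambda$. The number $\lambda$ can be arbitrarily large if $h$ is small. Then $y^n=u^ny^0$, where $u^0=1$ and $D_nu+\lambda k(s_n)S_nu=0$. Write $u_j$ for the value at $T_j$, with $u_0=1$.

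First let $\epsilon\to0$. Take as unknowns the $u_j$ and the difference quotients on the steps of length $\epsilon$. The system is triangular, its coefficients converge, and its diagonal has nonzero limits. In the limit, $U$ is continuous, is quadratic on each $[T_{j-1},T_j]$, and satisfies
$$
\partial^\alpha_{0t}U(T_j^*)+\lambda(\sigma u_j+\theta u_{j-1})=0,\qquad \partial^\alpha_{0t}U(T_j)+\lambda(1+1/j)u_j=0 .
$$
On $[T_{j-1},T_j]$ the function $U$ differs from the linear interpolant by a multiple of $\xi(1-\xi)$. The Caputo derivative of this term vanishes at $T_j^*$. For $t\ge T_j$ it can be written as $\lambda v_j\beta((t-T_j)/L_j)$.

Next divide by $\lambda$ and let $\lambda\to\infty$. The unknowns $u_j$, $v_j$ converge to the solution of the triangular system
\begin{gather*}
\sum_{i<j}v_i\beta\Big(\frac{T_j^*-T_i}{L_i}\Big)+\sigma u_j+\theta u_{j-1}=0,\\
\sum_{i\le j}v_i\beta\Big(\frac{T_j-T_i}{L_i}\Big)+\Big(1+\frac1j\Big)u_j=0 .
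\end{gather*}
Here $u_1=-\theta/\sigma$, and $u_j$, $v_j$ depend only on $L_1,\ldots,L_j$. As $L_{j+1}\to0$, the sum in the first equation with index $j+1$ tends to $-(1+1/j)u_j$. Hence $u_{j+1}/u_j\to1+1/(\sigma j)$. We can therefore choose the $L_j$ successively, independently of $J$, so that $u_{j+1}/u_j\ge1+1/j$. Then $|u_J|\ge J\theta/\sigma$. It remains to take $J$ large, then $\lambda$ large, and then $\epsilon$ small. \hfill$\square$

\section{A higher order difference scheme}

In this section $d=1$, and the fourth order in space is obtained for general coefficients $k(x,t)$ and $q(x,t)$.

\subsection{Derivation of the difference scheme}

We use a three-point approximation of classical type (cf. \cite{Sam}). With $k$ taken at the time $s_n$, put
$$
\frac1{a_i}=\frac16\Big(\frac1{k(x_{i-1})}+\frac4{k(x_{i-1/2})}+\frac1{k(x_i)}\Big),
$$
$$
\Lambda_ny=(ay_{\bar x})_x,\qquad \mathcal H_nv=v+\frac{h^2}{12}\Lambda_n\Big(\frac vk\Big).
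$$
Let $k\in\mathcal C^5$ and $u\in\mathcal C^6$ in $x$, and let $F=(ku')'$. Taylor expansion at $x_{i-1/2}$ gives
$$
a_iu_{\bar x,i}=ku'+\frac{h^2}{24}\big(F'+2k(1/k)'F\big)+h^4R_h,
$$
where $R_h$ is Lipschitz uniformly in $h$. Taking one more difference, we get
\begin{equation}\label{four}
\Lambda_nu=F+\frac{h^2}{12}\big(k(F/k)'\big)'+\mathcal O(h^4)=\mathcal H_nF+\mathcal O(h^4).
\end{equation}
This leads to the scheme
\begin{equation}\label{comp}
\mathcal H_n\big(D_ny+q_nS_ny\big)=\Lambda_nS_ny+\mathcal H_n\varphi^n,\qquad y^0=u_0,
\end{equation}
with zero boundary values of $y$. The boundary values of $\varphi^n=f(\cdot,s_n)$ are included in $\mathcal H_n\varphi^n$. For $k=k(t)$, $q=q(t)$ and equal time steps, this is the scheme of \cite[Section 5]{Al}.

\subsection{Stability and convergence}

\textbf{Theorem 6.} Let \eqref{coef} and \eqref{bv} hold, and let $h\le c_1/(2c_3)$. On every time mesh the solution of \eqref{comp} satisfies \eqref{main} with $\mathcal H_n\varphi^n$ in place of $\varphi^n$. If $k(\cdot,t)$ and $u(\cdot,t)$ are uniformly bounded in $\mathcal C^5$ and $\mathcal C^6$, then both estimates of Theorem 4 hold with $h^4$ in place of $h^2$.

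\textbf{Proof.} The condition on $h$ gives $a_i/k(x_j)\le3/2$ for $j=i-1,i$. So, on functions with zero boundary values, the absolute row and column sums of $\mathcal H_n-I$ are at most $1/2$. Hence $\|\mathcal H_n^{-1}\|\le2$. The scheme takes the form \eqref{sch} with $A_n=-\mathcal H_n^{-1}\Lambda_n+q_n$ and a right-hand side of norm at most $2\|\mathcal H_n\varphi^n\|$. We check the properties used in the proof of Theorem 3.

Put $\mathcal H=I+h^2\Delta_h/12$ and $A_0=\eta-\mathcal H^{-1}\Delta_h$. Lemma 8 holds for this operator, with $m=4\sin^2(\vartheta/2)/(1-\frac13\sin^2(\vartheta/2))$. The operator $\mathcal H^{-1}$ is bounded and commutes with $G(z)$.

As before, $\Lambda_n=\Delta_hk_n+\dv_h\mathcal B_n$ with bounded $\mathcal B_n$. Thus $\mathcal H_n=\mathcal H+\frac{h^2}{12}\dv_h\mathcal B_nk_n^{-1}$. Since $\mathcal H_n^{-1}\Lambda_n=12h^{-2}(I-\mathcal H_n^{-1})k_n$, the resolvent identity gives
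$$
A_n+\eta k_n=A_0k_n-\mathcal H^{-1}\dv_h\big(\mathcal B_nk_n^{-1}\mathcal H_n^{-1}k_n\big)+q_n .
$$
This replaces \eqref{split}. Also $[A_0,k_n]=-\mathcal H^{-1}[\Delta_h,k_n]\mathcal H^{-1}$. So the bound for $Q_n(z)$ is unchanged.

Finally, with $X=(-\Lambda_n)^{1/2}$,
$$
-\mathcal H_n^{-1}\Lambda_n=X\Big(I-\frac{h^2}{12}Xk_n^{-1}X\Big)^{-1}X\ge-\Lambda_n
$$
as symmetric matrices, because the spectrum of the bracket lies in $[1/2,1]$. In particular, the scheme and its shifted version are uniquely solvable. If $(g_{nn}+\sigma A_n)v=w$, then
$$
\sigma c_1l^{-1}\|v\|_\infty^2\le\sigma c_1\|v_{\bar x}\|_2^2\le\|w\|_1\|v\|_\infty .
$$
This bounds the inverse in \eqref{inv} in every $L_p$ norm. The proof of Theorem 3 now applies.

By \eqref{four}, the spatial part of the truncation error is $\mathcal O(h^4)$. The temporal part is estimated as in Theorem 4, since $\mathcal H_n$ is bounded in the maximum norm and $\|\Lambda_nv\|_\infty\le C\|v\|_{\mathcal C^2}$. \hfill$\square$

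\section{Conclusion}

The second order and compact $L2$-$1_\sigma$ schemes are stable in all mesh $L_p$ norms, including the maximum norm, on every time mesh. The diffusion coefficient may depend on $x$ and $t$, provided that it is Lipschitz in $x$ and of bounded variation in $t$. With a merely continuous coefficient, stability can fail. The schemes keep their orders $\mathcal O(\tau^2+h^2)$ and $\mathcal O(\tau^2+h^4)$ in the maximum norm. For weakly singular solutions, the second order in time is attained on sufficiently graded meshes and on all their refinements.

Two limitations remain. The constants are not claimed to be uniform as $\alpha$ tends to $0$ or $1$. The endpoint weight $\mu=\alpha$, known in the $L_2$ norm under a step ratio condition \cite{LMZ2}, is not reached.

\end{document}
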